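\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Stability of Total Insecurity on Closed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian manifold is totally insecure if the geodesics between two of its points can never be intercepted by finitely many other points. Gerber and Liu constructed real analytic metrics on $S^2$ with this property. We prove that on every closed surface the totally insecure metrics contain a $C^3$ open and $C^\infty$ dense set, and that they include every real analytic Kupka--Smale metric. On $S^2$ the exponent $3$ is optimal: for each $r<3$, metrics with secure pairs are $C^r$ dense near the round metric. We also find a $C^1$ open and $C^0$ dense set of totally insecure metrics on every closed manifold of dimension at least two.
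\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold. All metrics in this paper are $C^\infty$, and geodesics have unit speed and positive length. Given a metric $g$ and points $x,y\in M$, possibly equal, we say that a set $Z\subset M\setminus\{x,y\}$ \emph{blocks} $(x,y)$ if it meets each geodesic from $x$ to $y$. The pair is \emph{secure} if some finite set blocks it. A metric without secure pairs is \emph{totally insecure}.

K. Burns and E. Gutkin \cite{BuG} and J.-F. Lafont and B. Schmidt \cite{LS} proved total insecurity for metrics with positive entropy and no conjugate points, and the expectation in \cite{BuG} is that most metrics are totally insecure. V. Bangert and Gutkin \cite{BG} proved this for all metrics on surfaces of genus at least two, and for a $C^2$ open and $C^\infty$ dense set of metrics on the torus. M. Gerber and W.-K. Ku \cite{GK} showed that, for a generic metric on any $M$ of dimension at least two, a generic pair is not secure. The first totally insecure metrics on $S^2$ and $P^2(\mathbb R)$ are due to Gerber and L. Liu \cite{GL}. Their metrics are real analytic, are negatively curved outside finitely many special caps, and have prescribed $2$-jets along the boundaries of the caps.

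Our main theorem is that on every closed surface the totally insecure metrics contain a $C^3$ open and $C^\infty$ dense set. Thus every metric on $S^2$, including the round one, can be perturbed to a real analytic metric that is totally insecure and remains so under all further small perturbations. We also show that every real analytic Kupka--Smale metric is totally insecure. It is natural to ask for $C^2$ openness, as on the torus. We prove that this is false on $S^2$, and that $3$ cannot be replaced by any smaller real number.

As in \cite{BG,GL}, we join $x$ to $y$ by geodesics that spend most of their time near one closed geodesic $\gamma$. The key step is to find a hyperbolic $\gamma$ whose stable and unstable manifolds meet the unit tangent circle at \emph{every} point. In \cite{GL} this comes from invariant cone fields and topological transitivity, which are not available here. We use the symmetry $v\mapsto-v$ instead. We show that a Kupka--Smale metric on $S^2$ has a hyperbolic closed geodesic that is joined to its own reverse by heteroclinic orbits (Proposition \ref{pro:reverse}), and that such a geodesic has the required property (Proposition \ref{pro:fibers}). The proof starts from theorems of G. Contreras with M. Mazzucchelli \cite{CM} and with F. Oliveira \cite{CO}. Its use of discs bounded by stable and unstable arcs, of the Lefschetz formula, and of annular continua follows ideas in \cite{FLC,Ko,LCS}.

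Next we count the geodesics from $x$ to $y$ that pass through a horseshoe near $\gamma$. This is a local version of the counting argument in \cite{BuG,LS}. There are conjugate points, so we must prevent families of geodesics from focusing at a single point. We do this by arranging that the relevant singularities of the exponential map are folds, which is a condition on three derivatives of the metric. Section \ref{sec:sharp} shows that focusing can indeed be created by perturbations that are small in any weaker H\"older norm.

\section{Kupka--Smale Metrics and the Main Results}

Let $S$ be a closed surface with a real analytic structure, and let $g$ be a metric on $S$. We write $\pi:N=T^1S\to S$ for the unit tangent bundle, $F_x$ for its fiber over $x$, $\varphi^t$ for the geodesic flow, $X$ for its generator, and $\lambda$ for the Liouville form. The involution $\iota(v)=-v$ reverses the flow. It preserves no orbit, since $\iota v=\varphi^tv$ would imply $\iota\varphi^{t/2}v=\varphi^{t/2}v$. When the metric varies, we identify $N$ with the bundle of oriented tangent directions. Then the fibers do not move, and $C^{k+1}$ close metrics have $C^k$ close flows on bounded time intervals.

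A hyperbolic closed orbit $\gamma$ has stable and unstable manifolds $W^s(\gamma)$ and $W^u(\gamma)$, which are immersed surfaces in $N$. Their union is denoted $W(\gamma)$. A \emph{plaque} is a small disc in one of these surfaces, taken in its intrinsic topology, and a \emph{separatrix} is a component of $W^s(\gamma)\setminus\gamma$ or $W^u(\gamma)\setminus\gamma$. The metric is \emph{Kupka--Smale} if no closed orbit has a root of unity as a Floquet multiplier, and all stable and unstable manifolds of hyperbolic closed orbits intersect transversally. We use the inclination lemma freely, in its $C^k$ form, together with the following results.

\begin{thm}\label{thm:known}
The Kupka--Smale metrics on $S$ are $C^\infty$ dense \cite{CP}. Each of them has the following properties.
\begin{enumerate}
\item \cite[Theorem A]{CM} There is a Birkhoff section. This is a compact immersed surface in $N$ whose boundary covers finitely many closed orbits, whose interior is embedded and transverse to $X$, and which meets every orbit segment of some fixed length.
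\item \cite[Theorem A]{CO} For every hyperbolic closed orbit $\gamma$, each separatrix contains a homoclinic orbit, and $\overline{W^s(\gamma)}=\overline{W^u(\gamma)}$.
\end{enumerate}
\end{thm}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $S$ be a closed surface.
\begin{enumerate}
\item Every real analytic Kupka--Smale metric on $S$ is totally insecure. For some finite $k$, it has a $C^k$ neighborhood consisting of totally insecure metrics.
\item The totally insecure metrics on $S$ contain a set that is $C^3$ open and $C^\infty$ dense.
\end{enumerate}
\end{thm}

Real analytic metrics are $C^\infty$ dense, so part (2) has the following consequence.

\begin{cor}
Every metric on a closed surface is a $C^\infty$ limit of totally insecure real analytic metrics. In particular, $S^2$ carries such metrics with curvature arbitrarily close to $1$.
\end{cor}

The next theorem shows that part (2) fails on $S^2$ if $C^3$ is replaced by $C^r$ with $r<3$.

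\begin{thm}\label{thm:sharp}
The round metric on $S^2$ has a $C^2$ open neighborhood $\mathcal V$ with the following property. For each $g\in\mathcal V$ there are metrics $g_n$, converging to $g$ in $C^{2,\alpha}$ for every $\alpha<1$, and points $x_n$, such that $(x_n,y)$ is secure for $g_n$ for almost every $y\in S^2$.
\end{thm}

We do not know whether Theorem \ref{thm:main} holds in higher dimensions. There we prove a statement with a weaker kind of density, which still extends the existence theorem of \cite{GL} to all closed manifolds.

\begin{thm}\label{thm:higher}
On every closed manifold of dimension at least two, the totally insecure metrics contain a set that is $C^1$ open and $C^0$ dense. In particular, some of them are real analytic.
\end{thm}

\begin{rem}\label{rem:genus}
Total insecurity passes from a finite cover to the base, since the preimage of a blocking set is a blocking set. By \cite{BG}, all metrics on $S$ are therefore totally insecure if $\chi(S)<0$. We only need to prove Theorem \ref{thm:main} for $\chi(S)\ge0$.
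\end{rem}

\section{A Symmetric Cross Section}\label{sec:section}

In this section and the next, $S=S^2$ and $g$ is Kupka--Smale. Take a Birkhoff section, and let $B$ consist of its boundary orbits and their images under $\iota$. Let $\widehat N$ be the compact manifold obtained by replacing each orbit in $B$ by the torus of its oriented normal directions. The flow and $\iota$ lift smoothly to $\widehat N$.

Intersection with the section defines a class in $H^1(\widehat N;\mathbb Z)$, which we represent by a smooth map $\theta:\widehat N\to\mathbb R/\mathbb Z$. The section is compact and immersed up to its boundary. Hence the change of $\theta$ along an interior orbit segment differs by a bounded amount from the number of times the segment meets the section. For large $T$, the average of $X\theta$ over orbit segments of length $T$ therefore has a positive lower bound, which by continuity also holds on $\partial\widehat N$. As in \cite{Fried}, we average: this mean value equals $X\theta_1$, where
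\[
\theta_1=\theta+\frac1T\int_0^T(T-t)\,(X\theta)\circ\varphi^t\,dt .
\]
The map $\Theta=\theta_1-\theta_1\circ\iota$ then satisfies $X\Theta>0$ and $\Theta\circ\iota=-\Theta$. So $\Theta^{-1}(0)$ is a compact $\iota$-invariant cross section, and $\widehat N$ is the mapping torus of its return map.

Collapse each boundary circle of $\Theta^{-1}(0)$ to a point, called a \emph{puncture}. The result is a closed, possibly disconnected, surface $\Sigma$. The form $d\lambda$ gives $\Sigma$ an orientation and a finite measure, called \emph{area}, that is positive on open sets. The return map and $\iota$ induce homeomorphisms $f$ and $R$ of $\Sigma$. Orbits of $f$ correspond bijectively to orbits of $\varphi^t$, and we use the same symbol for corresponding invariant sets. The following properties hold.
\begin{enumerate}
\item[(S1)] The map $f$ preserves orientation and area, and permutes the components of $\Sigma$ transitively.
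\item[(S2)] The involution $R$ reverses orientation and preserves area, and $RfR=f^{-1}$. The involutions $f^kR$, which we call \emph{reflections}, have no fixed points.
\item[(S3)] Each iterate of $f$ has finitely many fixed points. Those on elliptic orbits have index $1$.
\end{enumerate}
Property (S2) holds because $\iota^*\lambda=-\lambda$ and $\iota$ preserves no orbit. For (S3) at a puncture, note that the flow on the torus over an elliptic orbit has no closed orbits. An iterate fixing the puncture therefore changes the polar angle of every nearby point, so its index is $1$.

\begin{rem}\label{rem:ends}
A reflection $\sigma$ cannot fix an end of a $\sigma$-invariant connected open set $V$ of finite topological type. Otherwise an annular neighborhood of the corresponding end of $V/\sigma$ would have a connected preimage. The deck transformation of a connected double cover of an annulus preserves orientation, contrary to (S2).
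\end{rem}

Let $Y\subset\Sigma$ be a closed set with finitely many components. The exact sequence $\check H^0(Y)\to H^1_c(\Sigma\setminus Y)\to H^1(\Sigma)$ shows that the components of $\Sigma\setminus Y$ have finite topological type, and that all but finitely many are discs. Each of their ends accumulates on a single component of $Y$. We call the components of $Y$ and of $\Sigma\setminus Y$ the \emph{pieces} of $Y$. They are the vertices of a bipartite graph $\mathcal G(Y)$ that has one edge for each end. Independent cycles in this graph give independent homology classes, so $b_1(\mathcal G(Y))\le b_1(\Sigma)$. If $fY=Y$, then every piece is periodic, since the area is finite. An $f$-orbit of sets is called \emph{symmetric} if it is invariant under $R$, that is, if each of its members is preserved by some reflection.

\begin{lem}\label{lem:tree}
Let $Y$ be a closed set with finitely many components that is invariant under $f$ and $R$. Then exactly one $f$-orbit of pieces of $Y$ is symmetric.
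\end{lem}

\begin{proof}
We first show that $\mathcal G(Y)/f$ is a tree. It is connected by (S1). Let $e$ be an $f$-orbit of ends, and let $V$ be the union of the pieces to which they belong. Choose a continuous $\psi:V\to[0,1]$ that equals $1$ near the ends in $e$, and $0$ near the other ends and near the punctures in $V$. On the part of the mapping torus over $V$, put $\Psi(z,s)=(1-s)\psi(z)+s\psi(fz)$, and put $\Psi=0$ elsewhere. Modulo $1$, this function is continuous and vanishes near $\partial\widehat N$, so it defines a map $N\to\mathbb R/\mathbb Z$. Since $N=P^3(\mathbb R)$, the map has a continuous real lift $\widetilde\Psi$. The difference $\widetilde\Psi-\Psi$ is a constant integer over each orbit of pieces. It jumps by $1$ across the edge $e$ of $\mathcal G(Y)/f$ and by $0$ across every other edge. Thus $e$ lies on no cycle.

The involution $R$ acts on this tree and preserves the two types of vertices, so its fixed set is a nonempty subtree. By Remark \ref{rem:ends} it fixes no edge. Hence it fixes exactly one vertex.
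\end{proof}

\begin{lem}\label{lem:period}
Let $Y$ be as in Lemma \ref{lem:tree}, and suppose that $f$ permutes its $q$ components transitively. If $Y$ omits a point $p$ of period $m$, then $q\le2m+b_1(\Sigma)$.
\end{lem}

\begin{proof}
The components of $Y$ form the symmetric orbit. So the orbit $\mathcal O$ of the piece containing $p$ differs from $R\mathcal O$, and each has at most $m$ members. Every component of $Y$ is adjacent to a member of $\mathcal O$ and to a member of $R\mathcal O$. This gives a subgraph of $\mathcal G(Y)$ with at most $q+2m$ vertices and at least $2q$ edges. Its first Betti number is at least $q-2m$.
\end{proof}

\section{A Closed Geodesic Connected to Its Reverse}

We need three facts about orientation preserving homeomorphisms of surfaces.

\begin{thm}\label{thm:planar}
\begin{enumerate}
\item \cite{PS,LC} If there are no wandering open sets, then an isolated fixed point has index at most $1$.
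\item (Brouwer) A homeomorphism of the plane with a bounded forward orbit has a fixed point.
\item \cite{Gu} Let $H$ be a homeomorphism of the open annulus that is isotopic to the identity and has a fixed point free lift $\widetilde H$ to the plane. Then either some essential simple closed curve is disjoint from its image under $H$, or some properly embedded line joining the two ends lifts to a Brouwer line. The latter is a line that separates its image under $\widetilde H$ from its preimage.
\end{enumerate}
\end{thm}

\begin{prop}\label{pro:continuum}
Let $K\subset\Sigma$ be a nonempty compact connected set that is preserved by a reflection $\sigma$ and by a positive power $G$ of $f$. Then $K$ contains a point of a hyperbolic closed orbit.
\end{prop}

\begin{proof}
Suppose that all periodic points in $K$ are elliptic, and let $\Sigma'$ be the component of $\Sigma$ containing $K$. We use the following fact. If $\mathsf A\in GL_b(\mathbb Z)$, then every positive integer has a positive multiple $n$ such that
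\begin{equation}\label{eq:trace}
\tr\mathsf A^n>b-1 .
\end{equation}
Indeed, $n$ can be chosen so that the eigenvalues of $\mathsf A^n$ have arguments close to $0$, and their moduli have product $1$.

If $K=\Sigma'$, then (S3), \eqref{eq:trace} and the Lefschetz formula show that $K$ contains at most two periodic points. This is impossible, because every metric on $S^2$ has infinitely many closed geodesics \cite{Ba93,Fr}. So $K\ne\Sigma'$. By Remark \ref{rem:ends}, $\sigma$ acts freely on the ends of the components of $\Sigma'\setminus K$, so there are at least two such ends.

\emph{Step 1: $K$ is annular and contains no periodic point.} Let $V$ be a finite union of components of $\Sigma'\setminus K$ that includes all those which are not discs and has $e\ge2$ ends. Replace $G$ by a power that preserves each of these components and ends. Put $K'=\Sigma'\setminus V$. Removing the interiors of compact cores of $V$ from $\Sigma'$ leaves a connected surface $P$ with $e$ boundary circles, and $\check H^1(K')\cong H^1(P)$ has rank
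\[
b=2\,\mathrm{genus}(P)+e-1 .
\]
Let $\mathsf A$ be the action of $G$ on this group.

Apply the Lefschetz formula for $G^n$ to the end compactification of each component of $V$. By Theorem \ref{thm:planar}(1), each end has index at most $1$. So the sum of the indices in $V$ is at least the Lefschetz number of $G^n$ on $H^*_c(V)$. For the same reason, each $G^n$-invariant disc component of $\Sigma'\setminus K$ has index sum at least $1$. The Lefschetz formula on $\Sigma'$ and the exact sequence of the pair $(\Sigma',K')$ now give
\[
\#(K\cap\Fix G^n)\ \le\sum_{z\in K'\cap\Fix G^n}\mathrm{index}(G^n,z)\ \le\ 1-\tr\mathsf A^n .
\]
By \eqref{eq:trace}, $b=1$ and $K$ contains no periodic point. Since $V$ could have been chosen to contain any finite set of components, there are exactly two ends in all. Thus $K$ lies in an open annulus $U$ such that $U\setminus K$ consists of annular neighborhoods of these two ends. The map $G$ preserves each end, and $\sigma$ exchanges them.

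\emph{Step 2: passage to an annular cover.} The annulus $U$, taken thin enough, lies in $\Sigma''=\Sigma'\setminus\Fix G^2$. It is essential there, because a disc component of $\Sigma'\setminus K$ contains a fixed point of $G^2$. Let $\mathbb A\to\Sigma''$ be the cover associated with $\pi_1(U)$. It is an open annulus, separated into two sides by a copy $\widehat K$ of $K$. Lift $G$ and $\sigma$ so that they preserve $\widehat K$. The lift $\widehat G$ preserves both sides and is isotopic to the identity, and $\widehat G^2$ has no fixed points. The lift of $\sigma$ exchanges the sides and reverses orientation, so it acts trivially on $\pi_1(\mathbb A)$.

Lift once more to the plane, and let $D$ generate the deck group. The lifts $\widetilde G$ and $\widetilde\sigma$ commute with $D$, and $\widetilde\sigma\widetilde G\widetilde\sigma^{-1}=\widetilde G^{-1}D^k$ for some $k$. Hence $\widetilde H=\widetilde G^2D^{-k}$ is a fixed point free lift of $H=\widehat G^2$ with
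\[
\widetilde\sigma\widetilde H\widetilde\sigma^{-1}=\widetilde H^{-1}.
\]

\emph{Step 3: both cases of Theorem \ref{thm:planar}(3) are impossible.} Let $U^+$ be the upper side of $\widehat K$, and let $C$ be the region above an essential simple closed curve. The finite number $\mathrm{area}(C\setminus U^+)-\mathrm{area}(U^+\setminus C)$ does not change when $C$ is replaced by $HC$. So the curve meets its image.

Suppose then that a line joining the ends lifts to a Brouwer line. We may assume that $\widetilde H$ maps the right side of this line, and of each of its translates, into itself. The preimage $\widetilde K$ of $\widehat K$ lies in a horizontal strip, which the line meets in a compact set. Therefore forward orbits in $\widetilde K$ are bounded on the left, and backward orbits are bounded on the right. But $\widetilde\sigma$ takes forward orbits to backward orbits, and it moves the points of $\widetilde K$ by a bounded distance. So forward orbits in $\widetilde K$ are bounded. This contradicts Theorem \ref{thm:planar}(2).
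\end{proof}

\begin{lem}\label{lem:discs}
Each point $p\in\Sigma$ of a hyperbolic closed orbit $\gamma$ lies in arbitrarily small open Jordan discs whose boundaries are contained in $W(\gamma)$.
\end{lem}

\begin{proof}
Take a small disc in $N$ transverse to $\gamma$. The local stable and unstable curves divide it into four quadrants. By Theorem \ref{thm:known}(2) and the inclination lemma, each of the two curves is a $C^1$ limit, from both sides, of arcs of the same invariant manifold. So each quadrant contains arbitrarily small arcs in $W(\gamma)$ that join its two sides around the corner.

Near $p$, the local separatrices divide $\Sigma$ into finitely many sectors, and the flow carries each sector homeomorphically onto a neighborhood of the corner in a quadrant. This is also true at a puncture. There the local separatrices end on closed orbits of the boundary torus, and the boundary circle of $\Theta^{-1}(0)$ crosses these orbits transversally. Choose one small arc in each sector, and join consecutive arcs along the separatrices.
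\end{proof}

For hyperbolic closed orbits, write $\gamma\sim\gamma'$ if $W(\gamma)\cap W(\gamma')\ne\emptyset$. Note that each point of $W^s(\gamma)\subset\Sigma$ is joined to a point of $\gamma$ by a path in $W^s(\gamma)$, and likewise for $W^u(\gamma)$. The next lemma is essentially in \cite{CO}.

\begin{lem}\label{lem:equiv}
If $\gamma\sim\gamma'$, then $W^u(\gamma)$ meets $W^s(\gamma')$ and $W^s(\gamma)$ meets $W^u(\gamma')$. The relation $\sim$ is an equivalence relation.
\end{lem}

\begin{proof}
We may assume that $\gamma\ne\gamma'$ and that $W^u(\gamma)$ meets $W^s(\gamma')$. Then $\gamma'\subset\overline{W^u(\gamma)}=\overline{W^s(\gamma)}$. Let $Q$ be a disc from Lemma \ref{lem:discs} about a point of $\gamma'$ whose closure misses $\gamma$. A path in $W^s(\gamma)$ runs from $Q$ to $\gamma$. It meets $\partial Q$, necessarily at a point of $W^u(\gamma')$. Transitivity now follows from the inclination lemma.
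\end{proof}

\begin{prop}\label{pro:reverse}
There is a hyperbolic closed orbit $\gamma$ with $\gamma\sim\iota\gamma$.
\end{prop}

\begin{proof}
Suppose that there is none. Let $\gamma_1,\gamma_2,\dots$ be the hyperbolic closed orbits. There is at least one, by Proposition \ref{pro:continuum} applied to a component of $\Sigma$. About a point $p_i\in\gamma_i$ choose a disc $Q_i$ as in Lemma \ref{lem:discs}, with less than half the area of a component of $\Sigma$. Let $E_n$ be the union of the images of $Q_1,\dots,Q_n$ under the group generated by $f$ and $R$. Each of these discs contains a point from a fixed finite set, so $E_n$ has finitely many components $U_j$.

\emph{Step 1: no reflection $\sigma$ preserves a component of $E_n$.} Otherwise there is a finite $\sigma$-invariant family of our discs with connected union. Discard those that are not maximal under inclusion. If two of the remaining discs meet, then their boundaries meet. Indeed, if they did not, each disc would contain the boundary of the other, and the two would cover a component of $\Sigma$, contrary to the area bound. So the union of the remaining boundaries is connected and $\sigma$-invariant. By Lemma \ref{lem:equiv}, $\gamma_i\sim\iota\gamma_i$ for some $i$.

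\emph{Step 2: some component of $\Sigma\setminus E_n$ is periodic and has a symmetric orbit.} For distinct $U_i,U_j$ in a component $\Sigma'$ of $\Sigma$, let $V_{ij}$ be the component of $\Sigma'\setminus\overline{U_i}$ that contains $U_j$. The closed sets $\overline{V_{ij}}$ and $\Sigma'\setminus V_{ij}$ are connected and cover $\Sigma'$. By the Mayer--Vietoris sequence, their intersection $\partial V_{ij}$ has at most $1+b_1(\Sigma')$ components. It is disjoint from $E_n$ and separates $U_i$ from $U_j$.

Apply Lemma \ref{lem:tree} to $Y=\bigcup\partial V_{ij}$. We get a piece that is preserved by a reflection. If it met $E_n$, it would contain exactly one $U_j$, contrary to Step 1. So it lies in a component of $\Sigma\setminus E_n$, and this component is as required.

\emph{Step 3.} Let $Y_n$ be the union of the orbit found in Step 2. It is unique, since the union of two such orbits would contradict Lemma \ref{lem:tree}. It follows that $Y_{n+1}\subset Y_n$. No $Y_n$ contains $p_1$, so by Lemma \ref{lem:period} the number of components of $Y_n$ is bounded. This number is nondecreasing, hence constant for $n\ge n_0$. Let $K_{n_0}$ be a component of $Y_{n_0}$, and let $K_n$ be the only component of $Y_n$ inside it. Every power of $f$ and every reflection that preserves $K_{n_0}$ preserves all the $K_n$. Thus $\bigcap K_n$ satisfies the hypotheses of Proposition \ref{pro:continuum}. But it is disjoint from all the $\gamma_i$, a contradiction.
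\end{proof}

\section{Invariant Manifolds That Meet Every Fiber}

Now let $S$ be any closed surface. We say that $F_x$ \emph{crosses} $W^s(\gamma)$ if some arc of $F_x$ lies in a coordinate cube, and its endpoints are separated by a plaque that is a graph over a face of the cube. This property survives $C^1$ small changes of the arc and the plaque.

\begin{lem}\label{lem:cross}
Suppose that each separatrix of $\gamma$ contains a transverse homoclinic orbit, and that $F_x$ meets $W^s(\gamma)$.
\begin{enumerate}
\item $F_x$ crosses $W^s(\gamma)$. It also crosses $W^s(\gamma')$ whenever $W^u(\gamma)$ meets $W^s(\gamma')$ transversally.
\item If $g$ is real analytic, then no arc of a fiber lies in a plaque of $W^s(\gamma)$, and $F_x$ meets $W^s(\gamma)$ transversally at some point.
\end{enumerate}
The same holds with $s$ and $u$ interchanged.
\end{lem}

\begin{proof}
Fibers are tangent to $\ker\lambda$. So an arc of a fiber that lies in a plaque lies in a strong stable leaf. Such a leaf is an injectively immersed line with infinite length in both directions. A fiber is a closed curve, so it cannot follow the leaf forever, and there is a last point at which it does so. In the analytic case there can be no last point, which proves the first claim of (2). In general we obtain $v\in F_x\cap W^s(\gamma)$ such that $F_x$ has points arbitrarily near $v$ outside the plaque through $v$.

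By the inclination lemma, other plaques of $W^s(\gamma)$ converge to this plaque from both sides. One of them separates $v$ from a nearby point of $F_x$. Each plaque of $W^s(\gamma)$ is in turn a $C^1$ limit of plaques of $W^s(\gamma')$. This proves (1).

Let $g$ be analytic. By Moser's theorem \cite{Mo}, the square of the Poincar\'e map of $\gamma$ has the form
\[
P(u,s)=(ue^{a(us)},se^{-a(us)}),\qquad a(0)>0,
\]
in suitable analytic coordinates. The flow carries an arc of $F_x$ to an analytic curve $(u(\tau),s(\tau))$ near the origin, with $u(\tau)\sim c\tau^m$ for some $c\ne0$ and $m\ge1$. We may assume $c>0$. Take an arc of $W^s(\gamma)$ that crosses the positive $u$-axis transversally at a small value $u_0$. For large $n$, the image of the curve under $P^n$ meets this arc at a parameter $\tau_n>0$, and $u(\tau_n)e^{na}\to u_0$. In particular $\tau_n\to0$ exponentially. The components of the tangent vector there are
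\[
ue^{na}\Big(\frac{u'}{u}+na'\cdot(us)'\Big)\sim\frac{mu_0}{\tau_n}
\qquad\text{and}\qquad e^{-na}\big(s'-nsa'\cdot(us)'\big)\to0 .
\]
So the intersection is transverse for large $n$.
\end{proof}

\begin{defn}
A hyperbolic closed orbit $\gamma$ is \emph{visible} if each of its separatrices contains a transverse homoclinic orbit, and every fiber meets both $W^s(\gamma)$ and $W^u(\gamma)$.
\end{defn}

By Lemma \ref{lem:cross}(1) and the compactness of $S$, the continuation of a visible orbit remains visible under $C^2$ small changes of the metric.

\begin{prop}\label{pro:fibers}
If $\chi(S)\ge0$, then every Kupka--Smale metric on $S$ has a visible closed orbit.
\end{prop}

\begin{proof}
The homoclinic orbits exist by Theorem \ref{thm:known}(2). The lift of the metric to the orientable cover is Kupka--Smale, so we may assume that $S$ is a sphere or a torus.

Let $S=S^2$, take $\gamma\sim\iota\gamma$ from Proposition \ref{pro:reverse}, and fix $x$. Let $Y_x\subset\Sigma$ correspond to the set of orbits that meet $F_x$. Sliding $F_x$ along the flow, we see that $Y_x$ is the union of the iterates of finitely many nonconstant paths $\alpha_j$. Moreover, there is an $m>0$ such that $f^m\alpha_j$ meets $\alpha_j$ for all $j$. Indeed, if $F_x$ meets $B$, there is one path for each arc of $F_x\setminus B$, and it ends at punctures. Otherwise there is a single path, and $m$ is provided by a long geodesic loop at $x$; arbitrarily long loops exist by \cite{Se}.

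Thus $Y_x$ is a finite union of connected $f^m$-invariant sets, each containing a nonconstant path. Its closure $Y$ is $R$-invariant and has finitely many components. Since $F_x$ is connected, $f$ permutes them transitively. By Lemma \ref{lem:tree}, no reflection preserves a component of $\Sigma\setminus Y$.

Let $p\in\gamma$. If $p\notin Y$, then $W(\gamma)\cup W(\iota\gamma)$ is disjoint from the closed invariant set $Y$. It contains a path from $p$ to the image of $p$ under a reflection, which is impossible. So $p$ is in the closure of one of the connected $f^m$-invariant sets $C\subset Y_x$. Let $Q$ be a small disc about $p$ as in Lemma \ref{lem:discs}. We cannot have $C\subset Q$, because $\gamma$ is the only orbit that stays near $\gamma$ for all time. So $C$ meets $\partial Q$, and $F_x$ meets $W(\gamma)$.

Since $\iota F_x=F_x$, the fiber meets $W^s(\gamma)$ or $W^s(\iota\gamma)$. By Lemmas \ref{lem:equiv} and \ref{lem:cross}(1), it meets both. Hence it also meets $\iota W^s(\iota\gamma)=W^u(\gamma)$.

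If $S$ is a torus, consider the shortest closed geodesics in a primitive free homotopy class. They are finite in number and hyperbolic, and their lifts divide the plane into strips. By the theorems of Morse and Hedlund \cite{He,Ba88}, the two sides of each strip are joined by heteroclinic geodesics in both directions. Also, each point lies on a geodesic that is forward asymptotic to one of the lifts, and on a geodesic that is backward asymptotic to one of them. By Lemma \ref{lem:cross}(1), each of these closed geodesics is visible.
\end{proof}

\section{Counting Geodesics in a Horseshoe}

\begin{defn}
Let $\mathcal S\subset N$ be a surface tangent to $X$. Its \emph{order} at $v\in\mathcal S$ is the order to which a local defining function of $\mathcal S$ vanishes at $v$ along the fiber through $v$. Let $h$ be a transverse homoclinic orbit of $\gamma$. We say that $(\gamma,h)$ has \emph{order at most $k$} if the plaques of $W^s(\gamma)$ and $W^u(\gamma)$ have order at most $k$ at every point of $\gamma\cup h$.
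\end{defn}

We record three observations.
\begin{enumerate}
\item[(O1)] Suppose that a compact piece of surface has order at most $k$ everywhere. By Rolle's theorem, the number of intersections of a fiber with a surface $C^k$ close to this piece is bounded, uniformly in the fiber and the surface.
\item[(O2)] If the orders of $W^s(\gamma)$ and $W^u(\gamma)$ are at most $k$ along $\gamma$, then the same holds along $h$ outside a compact segment. This follows from the inclination lemma.
\item[(O3)] Suppose that $\mathcal S$ is swept out by a regular curve $\ell(\tau)$ tangent to $\ker\lambda$. Then $\partial_\tau\pi\varphi^t\ell(\tau)=j(\tau,t)\mathbf n$, where $\mathbf n$ is a unit normal to the geodesic. The function $j$ is the Jacobian of $\pi|\mathcal S$, and $j_{tt}+\kappa j=0$, where $\kappa$ is the curvature. The order is at most $2$ exactly where $(j,j_\tau)\ne(0,0)$.
\end{enumerate}

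Let $\mathcal B=[-1,1]^2$ be a small square transverse to $\gamma$, with coordinates $(u,s)$ whose axes are the local unstable and stable curves. Given $k$ and $\delta<1/2$, a \emph{horizontal curve} is a graph $s=\phi(u)$ over $[-1,1]$ whose \emph{norm} $\|\phi\|_{C^k}$ is at most $\delta$. \emph{Vertical curves} are defined by interchanging $u$ and $s$. For a partially defined map $P$, we write $P\alpha$ for the image of the part of $\alpha$ in its domain.

\begin{lem}\label{lem:horseshoe}
Suppose that $(\gamma,h)$ has order at most $k$ for the metric $g$. Then we can choose $\mathcal B$, $\delta$, a constant $C_0$, and a $C^{k+1}$ open neighborhood $\mathcal U$ of $g$ with the following properties. Each metric in $\mathcal U$ has two Poincar\'e maps $P_0,P_1$ between subsets of $\mathcal B$, with disjoint domains and disjoint ranges, such that:
\begin{enumerate}
\item If $\alpha$ is horizontal, then so is $P_i\alpha$. The orbit segments from $\alpha$ to $P_i\alpha$ meet any one fiber at most $C_0$ times in total.
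\item The same holds for vertical curves and $P_i^{-1}$.
\item The local unstable and stable curves of the continuation of $\gamma$ are horizontal and vertical, with norms less than $\delta/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be the return map of $\gamma$. Shrink the square and rescale the coordinates so that $P$ is $C^{k+1}$ close to its linear part. Since $P$ preserves the axes, it maps horizontal curves to horizontal curves and contracts their norms by a fixed factor. We may assume that the part of $W^u(\gamma)$ swept out by the $u$-axis during one return has order at most $k$. Choose $\delta$ so small that (O1) applies to the surfaces swept out in one return by all graphs of norm at most $2\delta$. Make the analogous choices for $P^{-1}$.

Let $P_h$ be the Poincar\'e map along $h$, from a small neighborhood of a point $(u_0,0)$ to a neighborhood of a point $(0,s_0)$, both inside $\mathcal B$. For large $n$, put
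\[
P_0=P^{2n},\qquad P_1=P^nP_hP^n,
\]
each defined on the points whose successive images lie in $\mathcal B$. The domains are disjoint, because the images of their points under $P^n$ are close to the origin and to $(u_0,0)$, respectively. The ranges are disjoint for a similar reason.

As $n\to\infty$, the curve $P^n\alpha$ converges in $C^k$ to the $u$-axis, uniformly in the horizontal curve $\alpha$. By the inclination lemma there is an $n_0$, independent of large $n$, such that $P^{n_0}P_hP^n\alpha$ contains a horizontal curve. So for large $n$, both $P_0\alpha$ and $P_1\alpha$ are horizontal with norm less than $\delta/2$. During the transit $P^{n_0}P_h$, the subarc that contributes to $P_1\alpha$ shrinks toward $h$ as $n\to\infty$. It sweeps out a surface $C^k$ close to $W^u(\gamma)$ along a fixed segment of $h$. At all other steps the curve is horizontal. Hence (O1) applies at every step. The same argument works for vertical curves.

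Now fix $n$. Only finitely many maps are involved, and they depend continuously in $C^k$ on the metric in $C^{k+1}$. All the estimates have room to spare, so they hold on a neighborhood $\mathcal U$. Part (3) is the continuous dependence of local invariant manifolds.
\end{proof}

For a word $\omega\in\{0,1\}^m$, put $P_\omega=P_{\omega_m}\cdots P_{\omega_1}$. The $2^m$ maps $P_\omega$ have pairwise disjoint domains and pairwise disjoint ranges.

\begin{prop}\label{pro:count}
Let $k\ge2$ and let $\mathcal U$ be as in Lemma \ref{lem:horseshoe}. Suppose that $g_1\in\mathcal U$ is real analytic and that the continuation of $\gamma$ is visible for $g_1$. Then $g_1$ has a $C^{k+1}$ neighborhood consisting of totally insecure metrics.
\end{prop}

\begin{proof}
\emph{Step 1: entering the horseshoe.} We claim that the following holds for all metrics near $g_1$ and all $x\in S$.
\begin{enumerate}
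\item[($*$)] A Poincar\'e map takes an arc $J\subset F_x$ onto a horizontal curve $\alpha$. For each $z\ne x$, only finitely many of the orbit segments from $J$ to $\alpha$ meet $F_z$.
\end{enumerate}
By compactness, it suffices to prove this for metrics near $g_1$ and points near a given $x$.

Work first with $g_1$. By Lemma \ref{lem:cross}(2), $F_x$ meets $W^s(\gamma)$ transversally. By the inclination lemma, a Poincar\'e map takes an arc $J_0\subset F_x$ onto a horizontal curve $\alpha_0$ of norm less than $\delta$. Also, the length of $\varphi^tF_x$ is unbounded for $t>0$.

Consider the surface swept out between $J_0$ and $\alpha_0$ at positive times. We show that its order exceeds $2$ on only finitely many orbits. In the notation of (O3), the zeros of $j$ with $t>0$ lie on finitely many analytic curves $t=t_i(\tau)$, and the order exceeds $2$ where $t_i'=0$. If there were infinitely many such points, some $t_i$ would be a constant $t$. Then $\varphi^t$ would map an arc of $F_x$ into a fiber $F_z$. As in \cite{GL}, analyticity gives $\varphi^tF_x=F_z$. Applying $\iota$ gives $\varphi^tF_z=F_x$, so $\varphi^{2t}F_x=F_x$. This contradicts the unboundedness of the length.

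For words of length $m$, the subarcs of $J_0$ that are carried into the domains of the $P_\omega$ are disjoint. If $m$ is large, one of them, $J$, contains none of the exceptional vectors. Put $\alpha=P_\omega\alpha_0$ for the corresponding word. This construction persists for nearby metrics and base points. For a short initial time, a point $z$ lies on at most one geodesic from the base point. From then until $\alpha_0$ is reached, (O1) applies. After that, Lemma \ref{lem:horseshoe}(1) applies. This proves ($*$).

Reversing time, we get the corresponding statement for every $y$, with a vertical curve $\beta$ that is carried forward onto an arc of $F_y$.

\emph{Step 2: counting.} Fix a metric near $g_1$, points $x,y$, and a finite set $Z\subset S\setminus\{x,y\}$. For each $\omega\in\{0,1\}^m$, the horizontal curve $P_\omega\alpha$ meets the vertical curve $\beta$. This gives a geodesic $c_\omega$ from $x$ to $y$, made of an initial segment, $m$ middle segments, and a final segment. Different words give different initial vectors and different final vectors. By ($*$), the number of words for which the initial or final segment meets $Z$ is bounded by a constant $C_1$ independent of $m$.

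The $i$th middle segment of $c_\omega$ starts on a horizontal curve determined by $\omega_1,\dots,\omega_{i-1}$, and it follows $P_{\omega_i}$. A point of this curve determines the initial vector, and hence $\omega$. By Lemma \ref{lem:horseshoe}(1), the $i$th segment meets $Z$ for at most $C_0|Z|2^i$ words. Using vertical curves and final vectors instead, we get the bound $C_0|Z|2^{m+1-i}$. So the number of words for which $c_\omega$ meets $Z$ is at most
\[
C_1+C_0|Z|\sum_{i=1}^m2^{\min(i,\,m+1-i)}=O(2^{m/2}).
\]
For large $m$ this is less than $2^m$. Hence $Z$ does not block $(x,y)$.
\end{proof}

\section{Proof of Total Insecurity}

\begin{lem}\label{lem:folds}
Suppose that a hyperbolic closed orbit $\gamma$ has a transverse homoclinic orbit. After an arbitrarily $C^\infty$ small change of the metric, it has one, $h$, such that $(\gamma,h)$ has order at most $2$.
\end{lem}

\begin{proof}
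Apply (O3) to a strong unstable leaf through a point of $W^u(\gamma)$. Differentiating the Jacobi equation in $\tau$ gives $(j_\tau)_{tt}+\kappa j_\tau=-j^2\,\partial_{\mathbf n}\kappa$. Hence
\[
(j\,j_{\tau t}-j_\tau j_t)_t=-j^3\,\partial_{\mathbf n}\kappa .
\]
The leaf contracts exponentially, with all derivatives, as $t\to-\infty$. So at a zero $t_0$ of $j$ we have
\begin{equation}\label{eq:fold}
j_\tau(t_0)\,j_t(t_0)=I^u(t_0):=\int_{-\infty}^{t_0}j^3\,\partial_{\mathbf n}\kappa\,dt .
\end{equation}
Along a given orbit, the order of $W^u(\gamma)$ is thus at most $2$ if and only if $I^u(t_0)\ne0$ at each of the countably many zeros of $j$. For $W^s(\gamma)$ there is a similar integral $I^s(t_0)$ over $[t_0,\infty)$, formed with the stable Jacobi field.

Take Fermi coordinates $(t,\nu)$ along a short geodesic arc, and a bump function $\chi(t)\ge0$. Multiply the metric by $e^{2\epsilon\chi(t)\nu^3}$, with a cutoff in $\nu$. This keeps the $2$-jet of the metric along the arc, and it changes $\partial_{\mathbf n}\kappa$ there by $-6\epsilon\chi$.

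First place such a bump on an arc of $\pi\gamma$ that contains no self-intersection point and no zero of the stable or unstable Jacobi field. These fields do not change. The unstable one is multiplied by a constant $\mu$, with $|\mu|>1$, in each period. So $I^u(t_0)$ changes by $-6\epsilon(1-\mu^{-3})^{-1}\int\chi j^3$, where the integral is taken over the last passage before $t_0$. This is a nonzero multiple of $\epsilon$, and the same is true for $I^s$. For all but countably many $\epsilon$, both orders are at most $2$ along $\gamma$.

Fix a small such $\epsilon$, and let $h$ be a transverse homoclinic orbit for the new metric. By (O2), both orders are at most $2$ along $h(t)$ for $|t|\ge T$. Place two more bumps on $\pi h$, one at times less than $-T$ and one at times greater than $T$, with amplitudes $\epsilon_1,\epsilon_2$. We choose their supports to miss $\pi\gamma$, the rest of $\pi h$, and the zeros of the two Jacobi fields. This is possible because $\pi h$ accumulates only on $\pi\gamma$, and its intersections with itself and with $\pi\gamma$ are transverse.

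The orbits $\gamma$ and $h$, and the linearized flow along them, do not change. Each integral $I^u(t_0)$ or $I^s(t_0)$ along $h$ is an affine function of $(\epsilon_1,\epsilon_2)$. If $|t_0|\ge T$, it is nonzero at the origin. If $|t_0|<T$, it is nonconstant. Any small $(\epsilon_1,\epsilon_2)$ outside countably many lines therefore has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rem:genus}, we may assume that $\chi(S)\ge0$.

(1) Let $g$ be real analytic and Kupka--Smale. Let $\gamma$ be a visible orbit from Proposition \ref{pro:fibers}, and let $h$ be one of its homoclinic orbits. By Lemma \ref{lem:cross}(2), the analytic surfaces $W^s(\gamma)$ and $W^u(\gamma)$ have finite order at every point. The order is upper semicontinuous, so by compactness and (O2), $(\gamma,h)$ has order at most $k$ for some $k\ge2$. Apply Proposition \ref{pro:count} with $g_1=g$.

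(2) We show that the $C^3$ interior of the set of totally insecure metrics meets every nonempty $C^\infty$ open set $\mathcal W$. Choose a Kupka--Smale metric in $\mathcal W$, with a visible orbit $\gamma$. After shrinking $\mathcal W$, we may assume that the continuation of $\gamma$ is visible throughout $\mathcal W$. By Lemma \ref{lem:folds}, there is a metric $g\in\mathcal W$ for which some $(\gamma,h)$ has order at most $2$. Let $\mathcal U$ be the neighborhood of $g$ given by Lemma \ref{lem:horseshoe} with $k=2$, and choose a real analytic $g_1\in\mathcal U\cap\mathcal W$. By Proposition \ref{pro:count}, $g_1$ has a $C^3$ neighborhood consisting of totally insecure metrics.
\end{proof}

\section{Optimality of the Exponent $3$}\label{sec:sharp}

To prove Theorem \ref{thm:sharp}, we perturb the metric so that every geodesic from a point $x$ passes through a fixed finite set. Some arcs of directions will focus at their first conjugate points, and the gaps between them will focus at their second conjugate points.

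\begin{lem}\label{lem:loops}
For a Kupka--Smale metric, almost every point $x$ is not conjugate to itself along any geodesic loop.
\end{lem}

\begin{proof}
We claim that the map $v\mapsto(\pi v,\exp v)$, on nonzero tangent vectors, is transverse to the diagonal. Otherwise there are a loop, parametrized by $[0,1]$, and a vector $\eta\ne0$ such that $\langle\eta,J(1)\rangle=\langle\eta,J(0)\rangle$ for all Jacobi fields $J$. Since Wronskians are constant, the Jacobi field with $J(1)=0$ and $J'(1)=\eta$ then has $J(0)=0$ and $J'(0)=\eta$. So $\eta$ is normal to the loop at both ends. The loop is therefore a closed geodesic with a periodic normal Jacobi field, which is excluded. Now apply Sard's theorem to the projection from the preimage of the diagonal to $S$.
\end{proof}

Let $\mathcal V$ be a small $C^2$ open neighborhood of the round metric of curvature $1$, and fix $x$. For a metric in $\mathcal V$, let $c_\vartheta(t)$ be the geodesic from $x$ in the direction $\vartheta\in\mathbb R/2\pi\mathbb Z$. For $t\le7$, the map $(t,\vartheta)\mapsto c_\vartheta(t)$ is $C^1$ close to that of the round metric. The first two conjugate times are close to $\pi$ and $2\pi$, and the injectivity radius exceeds $3$. The map embeds $[1.7,2]\times S^1$ and $[5,5.3]\times S^1$ onto annuli $A_1$ and $A_2$. On either annulus we use $(t,\vartheta)$ as coordinates, so that $|dt|=1$ and $\langle dt,d\vartheta\rangle=0$.

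We consider functions and tensors that depend on a small parameter $\delta$. We write $a=O_*(\delta^m)$ if $|\partial^\beta a|\le C_\beta\delta^{m-|\beta|}$ for every multi-index $\beta$. We call $a$ \emph{$m$-bounded} if $|\partial^\beta a|\le C_\beta(1+\delta^{m-|\beta|})$ for every $\beta$. If the metric is $3$-bounded, then the chain rule and Gronwall's inequality show that its flow is $2$-bounded on bounded time intervals. So are the inverse of $(t,\vartheta)\mapsto c_\vartheta(t)$ on each annulus, and the velocity field $\nabla t$. Thus the function $\vartheta$ is $2$-bounded and the function $t$ is $3$-bounded.

\begin{lem}\label{lem:focus}
Let $l\in\{1,2\}$. Let $\vartheta_i$ be directions at mutual distance at least $2\delta$, and let $z_i=c_{\vartheta_i}(t_i)$ be the $l$th conjugate point on $c_{\vartheta_i}$. Suppose that the metric is $3$-bounded, and that it is independent of $\delta$ near the minimizing segments from $A_l$ to the $z_i$. Let $\xi$ be a fixed vector field such that $|dt(\xi)|$ has a positive lower bound, independent of $\delta$, on the strips $|\vartheta-\vartheta_i|\le\delta$ of $A_l$.

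Then for small $\delta$ we can add to the dual metric a term $b\,\xi\otimes\xi$, with $b=O_*(\delta^3)$ supported in these strips, so that the following holds. Each new geodesic that enters $A_l$ with the velocity of some $c_\vartheta$, where $|\vartheta-\vartheta_i|\le2\delta/3$, goes on to pass through $z_i$.
\end{lem}

\begin{proof}
On the $i$th strip put $v=t_i-\dist(\cdot,z_i)$ and $w=v-t$. The functions $v$ and $t$ agree to first order along $c_{\vartheta_i}$. Their Hessians also agree there, because the normal Jacobi field that vanishes at $x$ vanishes at $z_i$. Since $w$ is $3$-bounded, Taylor's formula gives $w=O_*(\delta^3)$ on the strip.

Let $\chi$ be supported in $(-1,1)$ and equal to $1$ on $[-3/4,3/4]$. Let $\rho(t)$ equal $0$ near the entrance of $A_l$ and $1$ on its second half. Let $\rho_1(t)$ equal $1$ on the first half and $0$ near the exit. Put
\[
\psi=\rho(t)\,\chi\big((\vartheta-\vartheta_i)/\delta\big),\qquad \widetilde t=t+\psi w,\qquad e=|d\widetilde t\,|^2-1 .
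\]
Both $\psi$ and $\langle dt,d\psi\rangle=\rho'\chi$ are $O_*(1)$. Since $|dv|=|dt|=1$, we have $2\langle dt,dw\rangle=-|dw|^2$. Therefore
\[
e=-\psi|dw|^2+2w\langle dt,d\psi\rangle+|d(\psi w)|^2=O_*(\delta^3).
\]
Take $b=-\rho_1e/d\widetilde t(\xi)^2$. For the new metric, $|d\widetilde t\,|^2=1+(1-\rho_1)e$.

On the strip $|\vartheta-\vartheta_i|\le3\delta/4$, we have $\widetilde t=v$ and $e=0$ wherever $\rho_1\ne1$. So the new norm of $d\widetilde t$ is $1$ throughout this strip, and the gradient lines of $\widetilde t$ in it are geodesics. The new gradient differs from $\nabla t$ by $O(\delta^2)$, so $\vartheta$ changes by $O(\delta^2)$ along them. A gradient line that enters with $|\vartheta-\vartheta_i|\le2\delta/3$ thus remains in the strip. It leaves $A_l$ in the direction of $\nabla v$, and so it reaches $z_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Theorem \ref{thm:known}, we may assume that $g\in\mathcal V$ is Kupka--Smale. Choose $x$ as in Lemma \ref{lem:loops}, and let $(r,\theta)$ be polar coordinates about $x$. We have $A_2\subset\{0.9<r<1.4\}$. The first two perturbations below are supported in $\{1.6<r<2.1\}$, so they do not change the metric on $\{r<1.5\}$.

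Put $\zeta(\vartheta)=\langle\dot c_\vartheta(5),\partial_\theta\rangle$. This function vanishes exactly when $c_\vartheta$ is moving radially inward at time $5$, that is, when it returns to $x$ at a time near $2\pi$. By the choice of $x$, its zeros are simple. They form a finite set $\mathcal L$. A geodesic in $\{0<r<1.5\}$ that is radial at one point is radial throughout. Hence a positive lower bound for $|\zeta(\vartheta)|$ gives a positive lower bound for $|dt(\partial_\theta)|$ along the passage of $c_\vartheta$ through $A_2$.

\emph{First perturbation.} Apply Lemma \ref{lem:focus} with $l=1$, $\xi=\partial_r$, a small scale $\delta_0$, and the directions in $\mathcal L$. For the resulting metric $g'$, the directions within $2\delta_0/3$ of $\mathcal L$ focus at finitely many first conjugate points. The metric has changed by $O(\delta_0^2)$ in $C^1$, so $\zeta$ has changed by $O(\delta_0^2)$. Its zeros were simple, so for small $\delta_0$ the new $\zeta$ has no zeros at distance at least $\delta_0/4$ from $\mathcal L$. Fix $\delta_0$.

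\emph{Second perturbation.} Let $\delta=\pi/n$ with $n$ large. Apply the lemma to $g'$ with $l=1$, $\xi=\partial_r$, and the even multiples of $\delta$. On a strip whose directions already focus we have $w=0$, so nothing changes there. In particular, the directions within $\delta_0/2+\delta$ of $\mathcal L$ still focus. The resulting metric $g''$ is $3$-bounded. The function $\zeta$ changes by $O(\delta^2)$, so $|\zeta|$ has a positive lower bound, independent of $\delta$, at distance at least $\delta_0/4$ from $\mathcal L$.

\emph{Third perturbation.} Apply the lemma to $g''$ with $l=2$, $\xi=\partial_\theta$, and those odd multiples of $\delta$ whose distance from $\mathcal L$ is at least $\delta_0/2$. Adding a multiple of $\partial_\theta\otimes\partial_\theta$ to the dual metric changes neither $|dr|$ nor $\nabla r$. So the outgoing geodesics from $x$ cross $A_2$ exactly as before, and no $c_\vartheta$ changes before time $5$. The earlier focusing is preserved, and the new arcs of directions focus at second conjugate points. These points differ from $x$, because $\zeta\ne0$ in the chosen directions.

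Every direction lies within $\delta/2$ of a multiple of $\delta$. So for the final metric $g'''$ there is a finite set $Z\not\ni x$ that every geodesic from $x$ meets before time $7$. Let $y\notin Z\cup\{x\}$ be a regular value of $\exp_x$; almost every point is of this kind. Only finitely many geodesics from $x$ to $y$ have length at most $7$. Adding to $Z$ one point other than $x$ and $y$ on each of them, we obtain a finite set that blocks $(x,y)$.

Finally, a tensor that is $O_*(\delta^3)$ has $C^{2,\alpha}$ norm $O(\delta^{1-\alpha})$. Taking first $\delta_0$ and then $\delta$ small, and passing to a diagonal sequence, we obtain the metrics $g_n$.
\end{proof}

\section{Manifolds of Arbitrary Dimension}

The proof of Theorem \ref{thm:higher} applies the counting argument of \cite{BuG,LS} to minimizing geodesics in a convex subdomain. A related use of $C^0$ small perturbations, to force positive entropy, appears in \cite{ADMM}.

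\begin{proof}[Proof of Theorem \ref{thm:higher}]
Let $d=\dim M$, and choose three disjoint balls in $M$. In the $i$th ball take two disjoint embedded $(d-1)$-discs. Let $\Omega_i$ be the complement in $M$ of thin open tubular neighborhoods of their boundary spheres. It is a compact connected manifold with boundary. The two discs define a map from $\Omega_i$ to a wedge of two circles that is surjective on fundamental groups. So $\pi_1(\Omega_i)$ has exponential growth.

The metrics for which all three $\Omega_i$ have strictly convex boundary form a $C^1$ open set. This set is $C^0$ dense: multiply any metric by $e^{2\phi}$, where $\phi$ is uniformly small and has a large outward derivative on each $\partial\Omega_i$.

Fix such a metric, and suppose that a finite set $Z$ blocks $(x,y)$. Both points lie in the interior of some $\Omega=\Omega_i$. Fix a lift $\widetilde x$ of $x$ to the universal cover of $\Omega$, and let $b(T)$ be the number of lifts of $y$ within distance $T$ of $\widetilde x$. By convexity, each lift other than $\widetilde x$ is joined to $\widetilde x$ by a shortest path that lies in the interior and is a geodesic. Choose one such geodesic for each lift. Their projections are distinct geodesics from $x$ to $y$, so each meets $Z$.

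Consider those of length at most $T$ that meet $Z$ in their first half. Each passes through a lift of a point of $Z$ within distance $T/2$ of $\widetilde x$, and there are at most $|Z|\,b(T/2+C)$ such lifts, for some constant $C$. A proper initial segment of a minimizing geodesic is the unique shortest path between its endpoints. So the lift determines the initial vector. A geodesic with a given initial vector passes through $y$ at most $CT$ times before time $T$, for $T\ge1$. The geodesics that meet $Z$ in their second half are counted in the same way, starting from $y$. Hence
\[
b(T)\le C'\,T\,b(T/2+C)\qquad\text{for all large }T.
\]
Iterating gives $\log b(T)=O((\log T)^2)$. This contradicts the exponential growth of $\pi_1(\Omega)$.
\end{proof}

\end{document}
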